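\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{euscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mH}{\mathscr{H}}
\newcommand{\mR}{\mathscr{R}}
\newcommand{\mK}{\mathscr{K}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Stable bipartite observables]{On products and approximations of stable bipartite observables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Double limit criterion, entanglement, slice map, stable observable, superreflexive space, triangle, weakly compact operator}
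\subjclass[2020]{Primary 47B07; Secondary 46B08, 46L06, 47A68, 81P40}

\begin{abstract}
An operator on a tensor product of two Hilbert spaces is stable when its expectations in product states satisfy Grothendieck's double limit condition. Due\~nez and Iovino have asked four questions on the structure of these operators. We answer all four in the negative, by placing triangular patterns on highly entangled vectors, where product states hardly detect them.

There is a projection whose slice map is compact, but which lies at the largest possible distance from the operators whose slice maps factor through superreflexive spaces. Every bounded operator is a product of two stable ones. There are two commuting stable projections whose meet is not stable, and for which the gap between the iterated limits is as large as it can be.
\end{abstract}
\maketitle

\section{Introduction}

Grothendieck showed in \cite{groth} that weak compactness can be tested by interchanging two limits. A bounded kernel $k$ fails his test when there are sequences $(x_i)$ and $(y_j)$ for which $k(x_i,y_j)$ stays near one value on the upper triangle $i<j$ and near a different value on the lower triangle $i>j$. The test decides whether the two Arens products of a Banach algebra agree \cite{pym}, and it defines the stable Banach spaces of Krivine and Maurey \cite{KM}. It is plain from its form that the kernels which pass it make up an algebra under pointwise multiplication.

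Due\~nez and Iovino \cite{DI} have recently studied the same condition for quantum observables. An operator $C$ on a Hilbert space tensor product $H\otimes K$ defines the kernel
\[
\varphi_C(\rho,\sigma)=\tr\bigl(C(\rho\otimes\sigma)\bigr)
\]
on pairs of states, and $C$ is called \emph{stable} when this kernel passes the test. It is \emph{uniformly stable} when the sizes of the finite triangles in $\varphi_C$ are bounded in terms of the gap between the two values. Both properties depend only on the \emph{slice map} $T_C$, which sends a state of the first system to the observable that it leaves on the second. The following questions appear in \cite[Section 12]{DI}.
\begin{itemize}
\item[(Q1)] Is every stable observable a norm limit of observables whose slice maps factor through a Hilbert space?
\item[(Q2)] Is an observable uniformly stable if and only if its slice map factors through a superreflexive space? The ``if'' part is proved in \cite{DI}.
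\item[(Q3)] Are the stable operators closed under products, and so a $C^*$-algebra?
\item[(Q4)] Is the meet of two commuting stable projections stable?
\end{itemize}

We show that each question has a negative answer, and that this remains so for operators whose slice maps are compact. The reason is the same in all four cases. A maximally entangled vector of rank $d$ has inner product at most $d^{-1/2}$ with every product unit vector. A triangle built on such vectors therefore contributes little to $\varphi_C$. Yet it survives small perturbations in the operator norm, and multiplication by a suitable operator moves it back onto product vectors.

After the preliminaries, Section 3 bounds the size of the entangled triangles that an operator can carry if its slice map factors through a superreflexive space. Section 4 gives two ways of producing compact slice maps from entangled vectors. The questions are answered in Section 5. Theorem \ref{main} settles (Q1) and (Q2) with a single projection, and Corollary \ref{large} shows that the corresponding quotient space contains an isometric copy of $B(H\otimes K)$. Theorem \ref{plane} shows that (Q1) has a negative answer even for a uniformly stable projection and for approximation in the norm of the slice maps. Theorems \ref{products} and \ref{meets} deal with (Q3) and (Q4).

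Some of these results have classical forerunners. For translation invariant kernels on groups, the failure of approximation by Hilbert space coefficients is due to Rudin \cite{rudin}; see also Chou \cite{chouthin}. Beauzamy \cite{beau} showed that the uniform version of weak compactness does not imply factorization through a superreflexive space. The point of Theorem \ref{main} is that even approximation fails, although the slice map is a limit of maps of finite rank. In this respect it is closer to the work of Chou \cite{chouap} and Rindler \cite{rindler} on almost periodic operators in group von Neumann algebras. Products of weakly almost periodic elements of Hopf--von Neumann algebras were studied by Daws \cite{daws1,daws2}. Finally, we obtain a copy of $\ell^\infty$ in a quotient by giving opposite signs to upper and lower triangles and splitting the index set into infinitely many infinite parts, as Filali and Galindo do in \cite[Theorem 3.9]{FG}.

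\section{Preliminaries and definitions}

Throughout, $H$ and $K$ are separable, infinite-dimensional, complex Hilbert spaces, and inner products are linear in the first variable. We write $S^1(H)$ for the trace class and $D(H)$ for the set of \emph{states}, that is, positive operators of trace one. An \emph{observable} is a self-adjoint element of $B(H\otimes K)$. The rank one operator $w\mapsto\langle w,v\rangle u$ is denoted by $\theta_{u,v}$, so that $\tr(C\theta_{u,v})=\langle Cu,v\rangle$.

For $C\in B(H\otimes K)$, the formula for $\varphi_C$ defines a bounded bilinear form on $S^1(H)\times S^1(K)$. The slice map $T_C\colon S^1(H)\to B(K)$ is given by
\[
\tr\bigl(T_C(\rho)\sigma\bigr)=\varphi_C(\rho,\sigma).
\]
The unit ball of the trace class is the closed convex hull of its rank one elements. Hence
\begin{equation}\label{slnorm}
\norm{T_C}=\sup\bigl|\langle C(\xi\otimes\eta),\xi'\otimes\eta'\rangle\bigr|\le\norm{C},
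\end{equation}
the supremum being taken over unit vectors.

\begin{definition}\label{stable}
Let $C\in B(H\otimes K)$.
\begin{enumerate}
\item $C$ is \emph{stable} if
\[
\lim_i\lim_j\varphi_C(\rho_i,\sigma_j)=\lim_j\lim_i\varphi_C(\rho_i,\sigma_j)
\]
for all sequences $(\rho_i)$ in $D(H)$ and $(\sigma_j)$ in $D(K)$ for which both sides exist.
\item An \emph{$\varepsilon$-ladder of length $n$} for $C$ consists of states $\rho_1,\dots,\rho_n$ and $\sigma_1,\dots,\sigma_n$ such that
\[
|\varphi_C(\rho_i,\sigma_j)-\varphi_C(\rho_j,\sigma_i)|\ge\varepsilon\qquad(1\le i<j\le n).
\]
\item $C$ is \emph{uniformly stable} if, for each $\varepsilon>0$, the lengths of its $\varepsilon$-ladders are bounded.
\end{enumerate}
\end{definition}

We have stated uniform stability in its usual ladder form. Except in Theorem \ref{plane}, our uniformly stable examples have compact slice maps, so they do not depend on the precise formulation.

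The map $T_C$ factors through a Banach space $X$ exactly when there are bounded linear maps $L\colon S^1(H)\to X$ and $M\colon S^1(K)\to X^*$ with
\begin{equation}\label{fact}
\varphi_C(\rho,\sigma)=(M\sigma)(L\rho).
\end{equation}
We shall use three subsets of $B(H\otimes K)$:
\begin{align*}
\mH&=\{C: T_C\text{ factors through a Hilbert space}\},\\
\mR&=\{C: T_C\text{ factors through a superreflexive space}\},\\
\mK&=\{C: T_C\text{ is compact}\}.
\end{align*}
They are linear subspaces, and $\mH\subseteq\mR$. They are closed under adjoints because $\varphi_{C^*}(\rho,\sigma)=\overline{\varphi_C(\rho^*,\sigma^*)}$. By \eqref{slnorm}, $\mK$ is norm closed. The slice map of an elementary tensor has rank at most one, so elementary tensors belong to $\mH\cap\mK$. Every operator of finite rank is a norm limit of finite sums of elementary tensors, and so belongs to $\mK$.

\begin{lemma}\label{compact}
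Every operator in $\mK$ is uniformly stable, and every uniformly stable operator is stable.
\end{lemma}

\begin{proof}
Let $C\in\mK$ and $\varepsilon>0$. The map $T_C$ and its adjoint are compact. We may therefore partition $D(H)$ and $D(K)$ into finitely many cells, in such a way that moving one variable within its cell changes $\varphi_C$ by less than $\varepsilon/2$. In any sufficiently long list of pairs $(\rho_i,\sigma_i)$, two pairs with indices $i<j$ lie in the same cells. Both $\varphi_C(\rho_i,\sigma_j)$ and $\varphi_C(\rho_j,\sigma_i)$ then differ from $\varphi_C(\rho_j,\sigma_j)$ by less than $\varepsilon/2$. So the list is not an $\varepsilon$-ladder.

For the second statement, suppose that the iterated limits in Definition \ref{stable} differ by more than $\varepsilon$. Choosing indices $n_1<n_2<\cdots$ one at a time, each sufficiently large, gives an infinite $\varepsilon$-ladder $(\rho_{n_k},\sigma_{n_k})$.
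\end{proof}

We also need the following renorming theorem.

\begin{theorem}[Pisier \cite{pisier}]\label{pisier}
Every real superreflexive Banach space has an equivalent norm for which there are $2\le q<\infty$ and $c>0$ such that, for all $x$ and $y$,
\begin{equation}\label{uc}
\Bigl\Vert\frac{x+y}2\Bigr\Vert^q+c\,\Bigl\Vert\frac{x-y}2\Bigr\Vert^q\le\frac{\norm{x}^q+\norm{y}^q}2 .
\end{equation}
\end{theorem}

\section{Triangles and superreflexive factorizations}

In this section we show that an operator in $\mR$ cannot carry very large triangles, even on entangled vectors. The first lemma is a quantitative form of James's argument, which turns a triangle into a dyadic tree \cite{james}.

\begin{lemma}\label{tree}
Let $X$ be a real Banach space satisfying \eqref{uc}. Let $x_i\in X$ and $f_i\in X^*$, for $1\le i\le2^h$, have norms at most $a$ and $b$, respectively. Suppose that, for some $\gamma>0$,
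\[
f_j(x_i)\ge\gamma\quad(i\le j)\qquad\text{and}\qquad f_j(x_i)\le-\gamma\quad(i>j).
\]
Then $h\le c^{-1}(ab/\gamma)^q$.
\end{lemma}

\begin{proof}
For a dyadic interval $I\subseteq\{1,\dots,2^h\}$, let $x_I$ be the average of the $x_i$ with $i\in I$. Suppose that $I$ has left half $I^-$ and right half $I^+$, and put $j=\max I^-$. Then $f_j(x_{I^-}-x_{I^+})\ge2\gamma$, and so $\norm{x_{I^-}-x_{I^+}}\ge2\gamma/b$. By \eqref{uc},
\[
\norm{x_I}^q+c(\gamma/b)^q\le\tfrac12\bigl(\norm{x_{I^-}}^q+\norm{x_{I^+}}^q\bigr).
\]
Thus the mean of $\norm{x_I}^q$ over the dyadic intervals of a given length increases by at least $c(\gamma/b)^q$ whenever the length is halved. This happens $h$ times, and the mean always lies between $0$ and $a^q$.
\end{proof}

\begin{definition}\label{triangle}
Let $d,h\in\N$.
\begin{enumerate}
\item An \emph{array of rank $d$ and height $h$} is a family of vectors
\[
u_{ij}=\frac1{\sqrt d}\sum_{s=1}^d\xi_{s,i}\otimes\eta_{s,j}\qquad(1\le i,j\le2^h),
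\]
where $(\xi_{s,i})_{s,i}$ is orthonormal in $H$ and $(\eta_{s,j})_{s,j}$ is orthonormal in $K$. The vectors $u_{ij}$ are then orthonormal.
\item An operator $C$ \emph{carries a triangle with gap $\gamma>0$} on this array if
\[
\re\langle Cu_{ij},u_{ij}\rangle\ge\gamma\quad(i\le j),\qquad
\re\langle Cu_{ij},u_{ij}\rangle\le-\gamma\quad(i>j).
\]
\end{enumerate}
\end{definition}

\begin{theorem}\label{bound}
Let $C\in\mR$. There are finite constants $\kappa$ and $q$, depending only on $C$, such that
\[
h\le\kappa\,(d/\gamma)^q
\]
whenever $C$ carries a triangle with gap $\gamma$ on an array of rank $d$ and height $h$.
\end{theorem}

\begin{proof}
Take a factorization \eqref{fact} through a superreflexive space $X$. Regard $X$ as a real space and renorm it so that \eqref{uc} holds. For this norm, choose $a,b>0$ with
\[
\norm{L\rho}\le a\norm{\rho}_1,\qquad\norm{\re M\sigma}\le b\norm{\sigma}_1 .
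\]
Let $Y$ be the $\ell^q$-sum of $d^2$ copies of $X$, indexed by the pairs $(s,t)$ with $1\le s,t\le d$. Adding \eqref{uc} over the coordinates shows that $Y$ satisfies \eqref{uc} with the same constant $c$. Define $x_i\in Y$ and $f_j\in Y^*$ by
\[
x_i=\bigl(L\theta_{\xi_{s,i},\xi_{t,i}}\bigr)_{s,t},\qquad
f_j=\frac1d\bigl(\re M\theta_{\eta_{s,j},\eta_{t,j}}\bigr)_{s,t}.
\]
Then $\norm{x_i}\le d^{2/q}a$ and $\norm{f_j}\le d^{1-2/q}b$. Moreover,
\[
f_j(x_i)=\frac1d\sum_{s,t}\re\bigl\langle C(\xi_{s,i}\otimes\eta_{s,j}),\xi_{t,i}\otimes\eta_{t,j}\bigr\rangle=\re\langle Cu_{ij},u_{ij}\rangle .
\]
Lemma \ref{tree} gives $h\le c^{-1}(dab/\gamma)^q$.
\end{proof}

\section{Operators supported on entangled vectors}

We now see how entanglement produces compact slice maps. For each $d\in\N$, fix an array $(u^d_{ij})$ of rank $d$ and height $2^d$. We build these arrays from vectors $\xi^d_{s,i}$ and $\eta^d_{s,j}$ which are orthonormal as all three indices vary. The vectors $u^d_{ij}$, for all $d$, $i$ and $j$, then form an orthonormal family.

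\begin{lemma}\label{arrays}
For every bounded family of scalars $\lambda^d_{ij}$, the operator
\[
C=\sum_{d,i,j}\lambda^d_{ij}\,\theta_{u^d_{ij},u^d_{ij}}
\]
belongs to $\mK$.
\end{lemma}

\begin{proof}
Let $\xi\in H$ and $\eta\in K$ be unit vectors. By the Cauchy--Schwarz inequality,
\[
|\langle\xi\otimes\eta,u^d_{ij}\rangle|^2\le\frac1d\Bigl(\sum_s|\langle\xi,\xi^d_{s,i}\rangle|^2\Bigr)\Bigl(\sum_s|\langle\eta,\eta^d_{s,j}\rangle|^2\Bigr).
\]
Summing, and using Bessel's inequality, we obtain
\[
\sum_{d>n}\sum_{i,j}|\langle\xi\otimes\eta,u^d_{ij}\rangle|^2\le\frac1n .
\]
Let $C_n$ be the part of the series for $C$ with $d\le n$. The last inequality and \eqref{slnorm} give
\[
\norm{T_C-T_{C_n}}\le\frac1n\sup|\lambda^d_{ij}|.
\]
Since $C_n$ has finite rank, $T_{C_n}$ is compact, and hence so is $T_C$.
\end{proof}

If the ranks grow quickly enough, a condition on the range of the operator is all that is needed.

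\begin{definition}
A closed subspace of $H\otimes K$ is \emph{rapidly entangled} if it is the closed span of vectors
\[
\psi_n=4^{-n}\sum_{s=1}^{16^n}\xi_{n,s}\otimes\eta_{n,s}\qquad(n\ge1),
\]
where $(\xi_{n,s})_{n,s}$ and $(\eta_{n,s})_{n,s}$ are orthonormal families.
\end{definition}

Such subspaces are infinite-dimensional. There is one inside $H'\otimes K'$ whenever $H'\subseteq H$ and $K'\subseteq K$ are infinite-dimensional closed subspaces.

\begin{lemma}\label{shield}
If the range of $C$, or that of $C^*$, lies in a rapidly entangled subspace, then $C\in\mH\cap\mK$.
\end{lemma}

\begin{proof}
It is enough to consider the first case. Put $v_n=C^*\psi_n$, so that $\norm{v_n}\le\norm{C}$. The partial sums of $\sum_n\theta_{\psi_n,v_n}$ are bounded and converge strongly to $C$. Hence
\begin{equation}\label{series}
\varphi_C(\rho,\sigma)=\sum_n\bigl\langle(\rho\otimes1)\psi_n,(1\otimes\sigma^*)v_n\bigr\rangle .
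\end{equation}
The Hilbert--Schmidt norm is dominated by the trace norm, so
\[
\norm{(\rho\otimes1)\psi_n}^2=16^{-n}\sum_s\norm{\rho\,\xi_{n,s}}^2\le16^{-n}\norm{\rho}_1^2 .
\]
Also $\norm{(1\otimes\sigma^*)v_n}\le\norm{C}\norm{\sigma}_1$. The slice map of $\theta_{\psi_n,v_n}$ is therefore compact, with norm at most $4^{-n}\norm{C}$. This shows that $C\in\mK$.

The same estimates show that
\[
L\rho=\bigl(2^n(\rho\otimes1)\psi_n\bigr)_n,\qquad
M\sigma=\bigl\langle\,\cdot\,,\bigl(2^{-n}(1\otimes\sigma^*)v_n\bigr)_n\bigr\rangle
\]
define bounded linear maps into the Hilbert space $\ell^2(H\otimes K)$ and into its dual. By \eqref{series}, they satisfy \eqref{fact}. So $C\in\mH$.
\end{proof}

\section{The structure of stable observables}

\subsection{Approximation in the operator norm}

The height of the $d$th array of Section 4 is exponential in its rank, while Theorem \ref{bound} allows only polynomial growth. This leads to our first main theorem. Distances in this subsection are measured in the operator norm.

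\begin{theorem}\label{main}
The following statements hold.
\begin{enumerate}
\item There is a linear isometry $J\colon\ell^\infty\to\mK$, taking real sequences to observables, such that $\dist(J\mathbf c,\mR)=\norm{\mathbf c}_\infty$ for every $\mathbf c\in\ell^\infty$.
\item There is a projection $P\in\mK$ with $\dist(P,\mR)=1/2$.
\item In particular, $P$ is uniformly stable, its slice map does not factor through a superreflexive space, and $P$ is not in the norm closure of $\mH$. So (Q1) and (Q2) have negative answers.
\end{enumerate}
\end{theorem}

\begin{proof}
For $d\in\N$, put
\[
P_d=\sum_{i\le j}\theta_{u^d_{ij},u^d_{ij}},\qquad
Z_d=P_d-\sum_{i>j}\theta_{u^d_{ij},u^d_{ij}} .
\]
Partition $\N$ into infinite sets $I_1,I_2,\dots$, and define
\[
J\mathbf c=\sum_n\mathbf c(n)\sum_{d\in I_n}Z_d .
\]
This operator is diagonal with respect to the orthonormal family $(u^d_{ij})$ and vanishes on its orthogonal complement. So $\norm{J\mathbf c}=\norm{\mathbf c}_\infty$, and $J\mathbf c$ is self-adjoint when $\mathbf c$ is real. By Lemma \ref{arrays}, $J\mathbf c\in\mK$.

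Suppose that $C\in\mR$ and $\norm{J\mathbf c-C}<\norm{\mathbf c}_\infty$. Choose $n$ such that
\[
\gamma=|\mathbf c(n)|-\norm{J\mathbf c-C}>0,
\]
and a scalar $\omega$ of modulus one with $\omega\mathbf c(n)=|\mathbf c(n)|$. For each $d\in I_n$, the operator $\omega C$ carries a triangle with gap $\gamma$ on the $d$th array. Theorem \ref{bound} then gives $2^d\le\kappa(d/\gamma)^q$ for all $d$ in the infinite set $I_n$, which is impossible. Since $0\in\mR$, Statement (i) follows.

Now let $P=\sum_dP_d$. This is a projection, and it belongs to $\mK$ by Lemma \ref{arrays}. The number $\langle(2P-1)u^d_{ij},u^d_{ij}\rangle$ equals $1$ for $i\le j$ and $-1$ for $i>j$. If $C\in\mR$ and $\norm{P-C}<1/2$, then $2C-1\in\mR$ carries a triangle with gap $1-2\norm{P-C}$ on each of the arrays. This contradicts Theorem \ref{bound} as before. The scalar operator $1/2$ is in $\mR$ and is at distance $1/2$ from $P$, so (ii) is proved. Statement (iii) follows from (ii) and Lemma \ref{compact}.
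\end{proof}

No projection is farther than $1/2$ from $\mR$, so the value in (ii) is the largest possible. Statement (i) shows that the failure of approximation is also extreme in the sense used by Granirer \cite{granirer} for Arens regularity.

\begin{corollary}\label{large}
The quotient space $\mK/(\mK\cap\overline{\mR})$ contains a linear isometric copy of $B(H\otimes K)$.
\end{corollary}

\begin{proof}
By Theorem \ref{main}, composing $J$ with the quotient map gives an isometry of $\ell^\infty$ into this quotient. The space $B(H\otimes K)$ is the dual of a separable Banach space. Evaluation at a dense sequence in the unit ball of that space embeds it isometrically in $\ell^\infty$.
\end{proof}

\subsection{Approximation of the slice maps}

One may also read (Q1) with the weaker norm $\norm{T_C}$. The projection of Theorem \ref{main} is of no use then, since its slice map is a limit of slice maps of finite rank.

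If only stability is required, a direct sum of ordinary finite triangles of unbounded size is enough. Its slice map factors through an $\ell^2$-sum of finite-dimensional spaces, and Lemma \ref{tree} keeps it away from the slice maps of $\mR$. The next theorem gives an example that is uniformly stable. Its proof combines two familiar estimates: the count of paths in a graph without four-cycles \cite{KST}, and the spectral obstruction to approximation by inner products (see \cite{LS}).

\begin{theorem}\label{plane}
There is a uniformly stable projection $P$, diagonal in a product basis, such that $\norm{T_P-T_C}\ge1/2$ for every $C\in\mH$.
\end{theorem}

\begin{proof}
Let $\nu=2^k$, and let $\chi\colon\F_\nu\to\{-1,1\}$ be a non-trivial additive character. Take two copies $A_k$ and $B_k$ of $\F_\nu^2$. We regard $a=(x,y)\in A_k$ as a point and $b=(m,z)\in B_k$ as the line $y=mx+z$. Define
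\[
w_k(a,b)=\begin{cases}\chi(mx^2),&\text{if }y=mx+z,\\ 0,&\text{otherwise.}\end{cases}
\]
The matrix $w_k$ has $\nu^3$ non-zero entries, and their sum is $\nu^2$. The set $E_k=\{(a,b):w_k(a,b)=1\}$ therefore has at least $\nu^3/2$ elements.

Let $A$, $B$ and $E$ be the disjoint unions over $k\ge1$ of the sets $A_k$, $B_k$ and $E_k$. Identify $H$ with $\ell^2(A)$ and $K$ with $\ell^2(B)$, and let $P$ be the projection onto the closed span of the vectors $e_a\otimes e_b$ with $(a,b)\in E$. Then
\[
\varphi_P(\rho,\sigma)=\Phi(p,r):=\sum_{(a,b)\in E}p(a)r(b),
\]
where $p$ and $r$ are the diagonals of $\rho$ and $\sigma$.

\smallskip
\textbf{Claim 1:} \emph{$P$ is uniformly stable.}

Two distinct points lie on at most one common line. So, for $p\in\ell^1(A)$ and $r\in\ell^1(B)$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{kst}
\begin{split}
|\Phi(p,r)|^2&\le\norm{r}_1\sum_b|r(b)|\Bigl(\sum_{a:(a,b)\in E}|p(a)|\Bigr)^2\\
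&\le\norm{r}_1\bigl(\norm{r}_1\norm{p}_2^2+\norm{r}_\infty\norm{p}_1^2\bigr).
\end{split}
\end{equation}

Suppose that $P$ has arbitrarily long $\varepsilon$-ladders, and fix $n\in\N$. Write $p_i$ and $r_i$ for the diagonals of the states in a ladder. Divide $[0,1]$ into $n$ intervals of length $1/n$, and colour each pair $i<j$ by the intervals which contain the four numbers
\[
\Phi(p_i,r_j),\qquad\Phi(p_j,r_i),\qquad\langle p_i,p_j\rangle,\qquad\langle r_i,r_j\rangle .
\]
By Ramsey's theorem, there is an $\varepsilon$-ladder of length $4n$ on which the colour is constant. Put $\alpha=\Phi(p_1,r_2)$ and $\beta=\Phi(p_2,r_1)$, so that $|\alpha-\beta|\ge\varepsilon$. Split the indices into consecutive blocks $N_1<N_2<N_3<N_4$ of size $n$, and let
\[
p=\frac1n\sum_{i\in N_1}p_i-\frac1n\sum_{i\in N_3}p_i,\qquad
r=\frac1n\sum_{j\in N_2}r_j-\frac1n\sum_{j\in N_4}r_j .
\]
Expanding, we find that $\Phi(p,r)$ is within $4/n$ of $\alpha-\alpha-\beta+\alpha=\alpha-\beta$.

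On the other hand, all the numbers $\langle p_i,p_j\rangle$ with $i\ne j$ lie in one interval $[t,t+1/n]$, and $\norm{p_i}_2\le1$. Hence
\[
\norm{p}_2^2\le2(t+2/n)-2t=4/n .
\]
In the same way, $\norm{r}_\infty\le\norm{r}_2\le2/\sqrt n$. Since $\norm{p}_1$ and $\norm{r}_1$ are at most $2$, \eqref{kst} yields
\[
|\Phi(p,r)|^2\le\frac{16}n+\frac{16}{\sqrt n}.
\]
For large $n$, this contradicts $|\Phi(p,r)|\ge\varepsilon-4/n$. Claim 1 is proved.

\smallskip
\textbf{Claim 2:} \emph{The matrix $w_k$ has operator norm at most $\sqrt{2\nu}$.}

Consider the entry of $W=w_kw_k^{\mathsf T}$ at the points $(x,y)$ and $(x',y')$. If $x=x'$, it equals $\nu$ for $y=y'$ and $0$ otherwise. If $x\ne x'$, the line through the two points has slope $m=(y+y')/(x+x')$. As the characteristic is two, the entry is then
\[
\chi\bigl(m(x+x')^2\bigr)=\chi\bigl((y+y')(x+x')\bigr).
\]
For $x',t\in\F_\nu$, let $g_{x',t}(x,y)=\delta_{x,x'}\chi(ty)$. These vectors form an orthogonal basis and have equal norms. Orthogonality of characters gives
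\[
Wg_{x',0}=\nu g_{x',0},\qquad Wg_{x',t}=\nu g_{x',t}+\nu g_{x'+t,t}\quad(t\ne0).
\]
So $\norm{W}\le2\nu$, and Claim 2 is proved.

\smallskip
Let now $C\in\mH$ and $\delta=\norm{T_P-T_C}$. By \eqref{fact}, there are vectors $v_a$ and $v'_b$ in a Hilbert space, with norms bounded by some $R$, such that
\[
\langle C(e_a\otimes e_b),e_a\otimes e_b\rangle=\langle v_a,v'_b\rangle .
\]
By \eqref{slnorm}, this number is within $\delta$ of $1_E(a,b)$. Summing against $w_k$ and using Claim 2, we obtain
\[
\frac{\nu^3}2-\delta\nu^3\le\Bigl|\sum_{a\in A_k,\,b\in B_k}w_k(a,b)\langle v_a,v'_b\rangle\Bigr|\le\sqrt{2\nu}\,\nu^2R^2 .
\]
Dividing by $\nu^3$ and letting $k\to\infty$ gives $\delta\ge1/2$.
\end{proof}

\subsection{Products}

The following notation will be used in this subsection and the next. Write $H=H_1\oplus H_2$ and $K=K_1\oplus K_2$ with infinite-dimensional summands. Put $X=H_1\otimes K_1$, and let $Y\subseteq H_2\otimes K_2$ be rapidly entangled. Denote the projections onto these subspaces by $1_X$ and $1_Y$, and let $S$ be a partial isometry with $S^*S=1_X$ and $SS^*=1_Y$. Since $X\perp Y$, every operator $F=1_XF1_X$ satisfies
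\begin{equation}\label{zero}
FS=0=S^*F .
\end{equation}

Let $(e_i)$ and $(f_j)$ be orthonormal bases of $H_1$ and $K_1$, and put $\rho_i=\theta_{e_i,e_i}$ and $\sigma_j=\theta_{f_j,f_j}$. We denote by $\Delta$ the projection onto the closed span of the vectors $e_i\otimes f_j$ with $i\le j$. The iterated limits of $\varphi_\Delta(\rho_i,\sigma_j)$ are $1$ and $0$, so $\Delta$ is not stable.

\begin{theorem}\label{products}
The following statements hold.
\begin{enumerate}
\item Every operator in $B(H\otimes K)$ is a product of two operators in $\mH\cap\mK$.
\item There is an observable in $\mH\cap\mK$ whose square is not stable.
\item In particular, the stable operators are closed neither under products nor under Jordan products. So (Q3) has a negative answer.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $V$ be an isometry of $H\otimes K$ onto $Y$. For every operator $C$, we have $C=V^*(VC)$, and Lemma \ref{shield} applies to both factors. This proves (i).

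For (ii), take $C=S\Delta+\Delta S^*$. It is self-adjoint, and it belongs to $\mH\cap\mK$ by Lemma \ref{shield}. By \eqref{zero},
\[
C^2=\Delta+S\Delta S^* .
\]
The second summand vanishes on $X$. Hence $\varphi_{C^2}(\rho_i,\sigma_j)=\varphi_\Delta(\rho_i,\sigma_j)$, and $C^2$ is not stable. Statement (iii) follows from Lemma \ref{compact}.
\end{proof}

\subsection{Meets of commuting projections}

The meet of two commuting projections is their product. Positivity limits how far this product can be from stable, and we determine the exact limit.

\begin{theorem}\label{meets}
The following statements hold.
\begin{enumerate}
\item There are commuting projections $P,Q\in\mH\cap\mK$ such that
\[
\lim_i\lim_j\varphi_{PQ}(\rho_i,\sigma_j)=\frac12,\qquad
\lim_j\lim_i\varphi_{PQ}(\rho_i,\sigma_j)=0 .
\]
\item In particular, the meet of two commuting stable projections need not be stable. So (Q4) has a negative answer.
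\item For any two commuting stable projections $P$ and $Q$, and any two sequences of states, the iterated limits of $\varphi_{PQ}$ differ by at most $1/2$ whenever they exist.
\end{enumerate}
\end{theorem}

\begin{proof}
Put
\[
Z=2\Delta-1_X,\qquad G=1_X+1_Y,\qquad U=S+S^*,\qquad V=SZ+ZS^* .
\]
The operators $U$ and $V$ are self-adjoint, with $GU=UG=U$ and $GV=VG=V$. Using \eqref{zero} and $Z^2=1_X$, we find that
\[
U^2=V^2=G,\qquad UV=VU=Z+SZS^* .
\]
Therefore $P=(G+U)/2$ and $Q=(G+V)/2$ are commuting projections. The operator $1_X$ is an elementary tensor, and Lemma \ref{shield} applies to $1_Y$, $S$, $SZ$ and their adjoints. So $P,Q\in\mH\cap\mK$.

Multiplying out,
\[
PQ=\tfrac12\Delta+\tfrac14\bigl(1_Y+U+V+SZS^*\bigr).
\]
The operator in brackets maps $X$ into $Y$, which is orthogonal to $X$. Hence $\varphi_{PQ}(\rho_i,\sigma_j)=\frac12\varphi_\Delta(\rho_i,\sigma_j)$. This proves (i), and (ii) follows from Lemma \ref{compact}.

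For (iii), pass to subsequences along which the iterated limits of $\varphi_P$ and $\varphi_Q$ also exist. By stability, these limits do not depend on the order. Call them $p$ and $q$. Commuting projections satisfy
\[
0\le PQ,\qquad P+Q-1\le PQ,\qquad PQ\le P,\qquad PQ\le Q .
\]
Both iterated limits of $\varphi_{PQ}$ therefore lie between $\max(0,p+q-1)$ and $\min(p,q)$. The length of this interval is $\min(p,q,1-p,1-q)$, which is at most $1/2$.
\end{proof}

\begin{remark}
Theorems \ref{main}, \ref{products} and \ref{meets} have no analogues for operators that are diagonal in a fixed product basis. Such an operator is given by a bounded kernel $k$ on $\N\times\N$. By the theorems of Grothendieck and Krein, it is stable exactly when $k$ satisfies the double limit condition, and this condition passes to products. If its slice map is compact, the rows of $k$ form a totally bounded subset of $\ell^\infty$. The operator is then a norm limit of finite sums of elementary tensors, and so lies in the closure of $\mH$.
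\end{remark}

\end{document}
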